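\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Landsberg general $(\alpha,\beta)$-metrics are Berwald]
{An elementary proof that Landsberg general $(\alpha,\beta)$-metrics are Berwald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Han and Li that a Landsberg general $(\alpha,\beta)$-metric in dimension $n\geq4$ is Berwald. Three linear equations show that the spray is a polynomial of degree at most two along the lines parallel to the dual vector of $\beta$. Homogeneity and smoothness at that vector then force the spray to be quadratic. Only calculus and linear algebra are used.
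\end{abstract}

\maketitle

\section*{Introduction}

Every Berwald manifold is a Landsberg manifold. Whether the converse holds is known, after Bao \cite{Bao}, as the \emph{unicorn problem}. The answer depends on regularity: Asanov \cite{Asanov} found non-Berwald Landsberg metrics which are singular along one line in each tangent space.

The problem has been studied extensively for metrics built from a Riemannian metric $\bal$ and a 1-form $\bbe$. As in \cite{FHL}, we call a Finsler metric a \emph{general $(\alpha,\beta)$-metric} if
\begin{equation*}
  \bF(x,y)=\bal(x,y)\,\phi\left(x,\frac{\bbe(x,y)}{\bal(x,y)}\right)
\end{equation*}
for a smooth function $\phi(x,s)$. Here $\bF$ is smooth and strongly convex at every nonzero tangent vector. It need not be reversible, and $\bbe$ may have zeros. In dimension $n\geq3$, Shen \cite{Shen} excluded unicorns when $\phi$ is independent of $x$, and Zhou, Wang and Li \cite{ZWL} did so when $\phi$ depends on $x$ only through $\|\bbe\|_{\bal}$. Both proofs compute the Landsberg curvature explicitly. For arbitrary $\phi$, Feng, Han and Li obtained the following result.

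\begin{theo}[\cite{FHL}]\label{main}
Let $\bF$ be a general $(\alpha,\beta)$-metric on a smooth manifold $M$ of dimension $n\geq4$. If $\bF$ is Landsberg, then $\bF$ is Berwald.
\end{theo}

The proof in \cite{FHL} uses parallel transport and the Gauss equation of the indicatrix, which determines the Cartan tensor up to sign outside an exceptional cone. That cone is handled by Schur's lemma, the solution of a nonlinear third order ODE, a study of its singularities, and analytic continuation.

Xu and Matveev \cite{XM} later treated all metrics of dimension $n\geq3$ whose tangent norms are $SO(k)\times SO(n-k)$-invariant. They determine the connected isometry group of the Hessian metric of such a norm, which involves proving a case of the Laugwitz conjecture, and they classify the local Hessian isometries that map orbits to orbits. Their introduction also reports related work of Crampin based on semi-C-reducibility. Very recent preprints of Li and Liu remove the symmetry assumption for $n\geq4$, first for fibrewise analytic metrics \cite{LL1} and then, using work of Li, Mao and Zhou, for a class containing all smooth metrics \cite[Theorem A]{LL2}. These are much deeper results with long proofs.

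The purpose of this paper is to prove Theorem \ref{main} directly from the definitions. Let $v$ be the vector field $\bal$-dual to $\bbe$, and let $G^i$ be the spray coefficients. We first prove only the single equation
\begin{equation}\label{axial}
  v^jv^kv^l\frac{\partial^3G^i}{\partial y^j\partial y^k\partial y^l}=0.
\end{equation}
It follows from three linear relations, and the exceptional cone plays no role in it. We then observe that \eqref{axial} is enough: a smooth 2-homogeneous function whose third derivative in one fixed direction vanishes is a quadratic form. No parallel transport, isometry group, nonlinear ODE or analytic continuation is needed, and none of the results above is used.

Several ingredients are known, and we reprove them in a few lines each. The idea of combining the Gauss equation with the special form of the Cartan tensor comes from \cite{FHL}, and that form goes back to Matsumoto and Shibata \cite{MS}. We use the linearized Gauss equation (Lemma \ref{gauss}), which appears in \cite[(2.6)]{LL2}. The device of showing that an open set with nonzero Berwald curvature is Riemannian, and hence empty, is used in \cite{LL1}. What we believe to be new is the route through \eqref{axial}.

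The paper has four sections. Sect.~1 fixes notation and derives the identity we need from the Landsberg condition. Sect.~2 describes the Cartan tensor of an $(\alpha,\beta)$-norm. Sect.~3 contains the observation on homogeneous functions, and Theorem \ref{main} is proved in Sect.~4.

\section{Preliminaries on Finsler metrics}

\subsection{Berwald and Landsberg metrics}
\

For a vector space $V$ put $V_0=V\setminus\{0\}$, and let $TM_0$ be the slit tangent bundle. Theorem \ref{main} is local on $M$, so we work in a chart. Lower indices on $E$ and $G^i$ below denote derivatives in $y$. Similarly, for a \emph{constant} vector $a\in T_xM$ we write $f_a=a^i\partial f/\partial y^i$.

Let $\bF$ be a Finsler metric and $E=\frac12\bF^2$. The fundamental tensor $g_{ij}=E_{ij}$ is positive definite. We call $C_{ijk}=E_{ijk}$ the Cartan tensor, omitting the customary factor. At each $(x,y)\in TM_0$ it defines a commutative product on $T_xM$ by
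\begin{equation*}
  g(a*b,c)=C(a,b,c).
\end{equation*}
The spray coefficients
\begin{equation}\label{spray}
  G^i=\frac14g^{ij}\left([\bF^2]_{y^jx^k}y^k-[\bF^2]_{x^j}\right)
\end{equation}
are smooth on $TM_0$ and positively 2-homogeneous in $y$. With $G=(G^1,\ldots,G^n)$, the Berwald curvature is the symmetric vector-valued tensor $\bB(a,b,c)=G_{abc}$. The metric is \emph{Berwald} if $\bB=0$. It is \emph{Landsberg} if the Landsberg curvature $L_{jkl}=-\frac12E_iG^i_{jkl}$ vanishes. These standard definitions are equivalent to those by the Chern connection (see \cite{BCS,CS}).

Since $g_{ij}$ and $G^i_{jk}$ are 0-homogeneous, Euler's identity gives
\begin{equation}\label{euler}
  C(y,\cdot,\cdot)=0,\qquad \bB(y,\cdot,\cdot)=0.
\end{equation}

\begin{lem}\label{riem}
If $C=0$ on an open set $U\subset TM_0$, then $\bB=0$ on $U$.
\end{lem}
\begin{proof}
Near any point of $U$ the $g_{ij}$ depend only on $x$, and $\bF^2=g_{ij}(x)y^iy^j$. By \eqref{spray}, $G$ is quadratic in $y$ near that point.
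\end{proof}

\subsection{The linearized Gauss equation}
\

Differentiating the Landsberg condition twice gives an algebraic relation between $C$ and $\bB$.

\begin{lem}[cf.\ \cite{LL2}]\label{gauss}
Let $\bF$ be Landsberg. Fix $\xi\in T_xM$ and put $T(a,b,c)=g(\bB(a,b,c),\xi)$. Then at every $y\in(T_xM)_0$, for all $a,b\in T_xM$,
\begin{equation}\label{key}
  T(a*a,b,b)+T(b*b,a,a)=2\,T(a*b,a,b).
\end{equation}
\end{lem}
\begin{proof}
Differentiating $E_iG^i_{jkl}=0$ in $y^m$ gives $g_{im}G^i_{jkl}=-E_iG^i_{jklm}$, which is symmetric in $j,k,l,m$. Hence $X=G_\xi$ satisfies
\begin{equation}\label{TX}
  g(X_{ab},c)=T(a,b,c)
\end{equation}
for all $a,b,c$. As $T$ is symmetric,
\begin{equation*}
  g(X_{bb},a)=g(X_{ab},b),\qquad g(X_{aa},b)=g(X_{ab},a).
\end{equation*}
Differentiate the first equation along $a$ and the second along $b$:
\begin{align*}
  g(X_{bb},a*a)+g(X_{abb},a)&=g(X_{ab},a*b)+g(X_{aab},b),\\
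  g(X_{aa},b*b)+g(X_{aab},b)&=g(X_{ab},a*b)+g(X_{abb},a).
\end{align*}
In the sum the third derivatives of $X$ cancel. By \eqref{TX}, what remains is \eqref{key}.
\end{proof}

\section{The Cartan tensor of an $(\alpha,\beta)$-norm}

Let $V$ be a vector space of dimension $n\geq3$ with inner product $\langle\cdot,\cdot\rangle$ and Euclidean norm $\bal$. Let $\bbe=\langle v,\cdot\rangle$ with $v\neq0$, and let $\bF=\bal\,\phi(s)$, $s=\bbe/\bal$, be a Minkowski norm. On $V_0$ define
\begin{equation*}
  \rho=\phi(s)\left(\phi(s)-s\phi'(s)\right).
\end{equation*}

\begin{lem}[cf.\ \cite{FHL,MS}]\label{cartan}
\leavevmode
\begin{enumerate}
\item[(a)] Let $y\notin\R v$, and let $W$ be the $\bal$-orthogonal complement of $\operatorname{span}\{y,v\}$. Evaluate all tensors at $y$, and choose $e\in\operatorname{span}\{y,v\}$ with $g(e,y)=0$ and $g(e,e)=1$. There are numbers $\lambda,\mu$ such that $d\rho=\mu\rho\,g(e,\cdot)$ and, for all $w,w'\in W$,
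\begin{equation}\label{table}
  w*w'=\mu\,g(w,w')\,e,\qquad e*w=\mu w,\qquad e*e=\lambda e.
\end{equation}
\item[(b)] If $d\rho=0$ on an open subset of $V_0$, then $C=0$ on that subset.
\end{enumerate}
\end{lem}
\begin{proof}
By the chain rule, $dE=\rho\,\langle y,\cdot\rangle+\bal\phi\phi'\,\bbe$. Thus for every constant vector $w\in\ker\bbe$ we have $E_w=\rho\,\langle y,w\rangle$ on $V_0$. Two further differentiations give
\begin{align}
  g(w,a)&=\rho\,\langle w,a\rangle+\rho_a\langle y,w\rangle,\label{gw}\\
  C(w,a,b)&=\rho_a\langle w,b\rangle+\rho_b\langle w,a\rangle+\rho_{ab}\langle y,w\rangle.\label{Cw}
\end{align}

(a) For $w\in W$ the last terms of \eqref{gw} and \eqref{Cw} vanish. So $g(w,\cdot)=\rho\,\langle w,\cdot\rangle$. It follows that $\rho>0$ and that $V=\R y\oplus\R e\oplus W$ is $g$-orthogonal. The form $ds$, and hence $d\rho$, vanishes on $\R y\oplus W$. Therefore $d\rho=\mu\rho\,g(e,\cdot)$ for some $\mu$, and \eqref{Cw} becomes
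\begin{equation*}
  w*a=\mu\,g(e,a)\,w+\mu\,g(w,a)\,e.
\end{equation*}
This contains the first two formulas in \eqref{table}. The third holds because $g(e*e,w)=g(e*w,e)=0$ and, by \eqref{euler}, $g(e*e,y)=0$.

(b) On the given open set, \eqref{Cw} shows that $C(w,\cdot,\cdot)=0$ for all $w\in\ker\bbe$. Also $C(y,\cdot,\cdot)=0$. Where $\bbe(y)\neq0$ these vectors span $V$, so $C=0$. The remaining points follow by continuity.
\end{proof}

\section{A rigidity lemma for homogeneous functions}

The next lemma is the only step that is global in a tangent space.

\begin{lem}\label{poly}
Let $\dim V\geq2$ and $v\in V_0$. Let $f:V_0\to\R$ be smooth and positively 2-homogeneous. If $f_{vvv}=0$ on $V_0$, then $f$ is a quadratic form.
\end{lem}
\begin{proof}
Fix $y\notin\R v$. The line $y+\R v$ misses the origin, so there are constants $c_1,c_2$ with $f(y+tv)=f(y)+c_1t+c_2t^2$ for all $t\in\R$. For $\varepsilon>0$, homogeneity gives
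\begin{equation*}
  f(v+\varepsilon y)=\varepsilon^2f(y+\varepsilon^{-1}v)=f(y)\,\varepsilon^2+c_1\varepsilon+c_2.
\end{equation*}
Differentiate twice in $\varepsilon$ and let $\varepsilon\to0^+$. Since $f$ is smooth near $v$,
\begin{equation*}
  f(y)=\frac12\,\frac{\partial^2f}{\partial y^i\partial y^j}(v)\,y^iy^j.
\end{equation*}
By continuity this holds on all of $V_0$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the vector field $\bal$-dual to $\bbe$. We first prove \eqref{axial}, that is, we show that the open set
\begin{equation*}
  U=\{(x,y)\in TM_0\mid \bB(v,v,v)\neq0\}
\end{equation*}
is empty.

Let $(x,y)\in U$. Then $v(x)\neq0$, and $y\notin\R v(x)$ by \eqref{euler}. So Lemma \ref{cartan}(a) applies in $T_xM$. As $v$ is a combination of $e$ and $y$, \eqref{euler} also gives $\bB(e,e,e)\neq0$. Choose $\xi$ in Lemma \ref{gauss} so that $T(e,e,e)\neq0$ at $y$.

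Since $\dim W=n-2\geq2$, there are $g$-orthonormal vectors $w_1,w_2\in W$. Put $t_i=T(e,w_i,w_i)$. By \eqref{table}, the identity \eqref{key} for the pairs $(w_1,w_2)$, $(e,w_1)$ and $(e,w_2)$ reads
\begin{equation}\label{three}
\begin{aligned}
  \mu\,(t_1+t_2)&=0,\\
  \mu\,T(e,e,e)&=(2\mu-\lambda)\,t_1,\\
  \mu\,T(e,e,e)&=(2\mu-\lambda)\,t_2.
\end{aligned}
\end{equation}
Add the last two equations and multiply by $\mu$. The first equation then gives $2\mu^2\,T(e,e,e)=0$, so $\mu=0$.

Thus the fibre differential $d\rho$ vanishes at every point of $U$. Lemma \ref{cartan}(b), applied to each nonempty open set $U\cap T_xM$, shows that $C=0$ on $U$. By Lemma \ref{riem}, $\bB=0$ on $U$. Hence $U$ is empty, and \eqref{axial} holds on $TM_0$.

If $v(x)\neq0$, then by \eqref{axial} and Lemma \ref{poly} each $G^i(x,\cdot)$ is a quadratic form. So the open set $U'=\{\bB\neq0\}\subset TM_0$ lies over the zeros of $\bbe$. At such a zero $\bF=\phi(x,0)\,\bal$ is Euclidean, so $C=0$ on $U'$. By Lemma \ref{riem}, $U'$ is empty. Therefore $\bF$ is Berwald.
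\end{proof}

\begin{remark}
The exceptional cone of \cite{FHL} is the set where $\lambda=2\mu\neq0$. It needs no separate treatment here, because we never divide by $2\mu-\lambda$ in \eqref{three}.
\end{remark}

\begin{remark}
The proof of \eqref{axial} is local on $TM_0$, so for $n\geq4$ it also applies to the singular unicorns of \cite{Asanov,Shen}. What fails for them is the smoothness at $v$ required in Lemma \ref{poly}. The function $f(t,z)=|z|z^1$ on $\R\times\R^{n-1}$, with $v=(1,0)$, shows that this requirement cannot be dropped.
\end{remark}

\begin{remark}
The hypothesis $n\geq4$ supplies the second vector $w_2$. Our argument does not cover $n=3$, which lies outside Theorem \ref{main} and is settled in \cite{XM}.
\end{remark}

\end{document}
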